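\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\eu}{\mathbf{eu}}
\newcommand{\kk}{\varkappa}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\sloppy
\title{Supertraces on All Quotients of the Superalgebra\\ of Observables of the Rational Calogero Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of supertraces is found for every quotient $H/I$ of the
superalgebra $H$ of observables of the rational Calogero model, for every root
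system and all coupling constants. It is a sum of non-negative integers $Q(J)$
over the primitive ideals $J\supseteq I$; the case $I=0$ is the known count of
supertraces on $H$. The integers $Q(J)$ satisfy a recursion over parabolic
subgroups, which is solved in closed form for all classical root systems. In
type $B_n$ the answer involves the Rogers--Ramanujan--Gordon products.
\end{abstract}

\section{The superalgebra of observables and its simple modules.}\label{s1}

Let $\h$ be the complexification of a Euclidean space containing a root system
$R$, and let $W$ be the Coxeter group of $R$. In Sections \ref{s1}--\ref{s4} we
allow, more generally, any finite group $W\subset GL(\h)$ generated by complex
reflections.

For each reflection $s\in W$ choose eigenvectors $\alpha_s\in\h^*$ and
$\alpha_s^\vee\in\h$ with eigenvalues $\lambda_s\neq1$ and $\lambda_s^{-1}$,
normalized by $\langle\alpha_s^\vee,\alpha_s\rangle=2$. Let $\nu$ be a
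conjugation invariant function on the reflections. The algebra $H=H_W(\nu)$ is
generated by $\C W$ and the vectors $x\in\h^*$, $y\in\h$, with the relations
$gv=g(v)g$ for $g\in W$, $v\in\h\oplus\h^*$, and
\begin{equation}
[x,x']=[y,y']=0,\qquad
[y,x]=\langle y,x\rangle+\sum_s\nu_s\langle y,\alpha_s\rangle
\langle\alpha_s^\vee,x\rangle\,s .
\end{equation}
For a root system this is the algebra of observables of \cite{K}, with
$a^0_i=y_i$ and $a^1_i=x_i$. It is the rational Cherednik algebra of \cite{EG}
with $c=-\nu$. The algebra $H$ is prime, and the multiplication map
$S(\h^*)\otimes\C W\otimes S(\h)\to H$ is bijective.

Grade $H=\bigoplus_jH_j$ by $\deg x=1$, $\deg y=-1$, $\deg g=0$. The
\emph{parity} $\pi$ is the degree modulo $2$. For dual bases $x_i$, $y_i$ put
\begin{equation}
\eu=\sum_ix_iy_i+z,\qquad z=\sum_s\frac{2\nu_s}{1-\lambda_s}\,s .
\end{equation}
Then $[\eu,a]=ja$ for $a\in H_j$. Hence every two-sided ideal $I$ is graded,
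and $H/I$ is a superalgebra.

Let $\OO=\OO(W)$ be the category of finitely generated $H$-modules on which
$\h$ acts locally nilpotently. We recall some facts from \cite{GGOR}. Objects
of $\OO$ have finite length. An irreducible representation $\tau$ of $W$, with
character $\chi_\tau$, defines the standard module
$\Delta(\tau)=S(\h^*)\otimes\tau$ and its simple quotient $L(\tau)$. The
$L(\tau)$ are all the simple objects of $\OO$, and below ``simple module''
always means one of them. A simple module is faithful if and only if it is not
$S(\h^*)$-torsion. Every primitive ideal of $H$ is the annihilator of a simple
module \cite{Gi}.

We identify the class of $\Delta(\tau)$ in the Grothendieck group with
$\chi_\tau$. Thus the class $[M]$ of any $M\in\OO$ is a class function on $W$,
and it determines the composition factors of $M$. Let $z_\tau$ be the scalar by
which $z$ acts on $\tau$. Then $[L(\tau)]=\sum_\sigma n_\sigma\chi_\sigma$,
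where $n_\tau=1$ and every other $\sigma$ with $n_\sigma\ne0$ satisfies
$z_\sigma-z_\tau\in\Z_{>0}$.

If $M$ is $\Delta(\tau)$ or $L(\tau)$, then $M=\bigoplus_{n\ge0}M_n$, where
$M_n$ is the finite-dimensional eigenspace of $\eu$ with eigenvalue $z_\tau+n$.
Define the \emph{graded trace}
\begin{equation}
f_M(a)=\sum_{n\ge0}t^n\Tr_{M_n}(a)\quad(a\in H_0),\qquad f_M(H_j)=0\quad(j\ne0).
\end{equation}
With all determinants taken on $\h^*$, we have
\begin{equation}\label{fL}
f_{\Delta(\tau)}(g)=\frac{\chi_\tau(g)}{\det(1-tg)}\quad(g\in W),\qquad
f_{L(\tau)}=\sum_\sigma n_\sigma t^{z_\sigma-z_\tau}f_{\Delta(\sigma)} .
\end{equation}

\section{Supertraces on the quotients of $H$.}\label{s2}

Fix $\kk=\pm1$. A \emph{$\kk$-trace} on a superalgebra is a linear function
such that
\[
\spr(ab)=\kk^{\pi(a)\pi(b)}\spr(ba)
\]
for all $a,b$ of definite parity. It is a supertrace if $\kk=-1$ and a trace if
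$\kk=1$. The \emph{number} of $\kk$-traces is the dimension of the space they
form. For $g\in W$ put $E(g)=\dim\ker(g-\kk)$.

For $\kk=-1$, the next theorem is due to Konstein and Vasiliev \cite{KV} in
type $A$ and to Konstein \cite{K} for all root systems. Konstein and Tyutin
\cite{KT1,KT2} extended it to both values of $\kk$ and to all symplectic
reflection groups.

\begin{theorem}\label{known}
For every $\nu$, the number of $\kk$-traces on $H$ is the number of conjugacy
classes of $W$ on which $E=0$.
\end{theorem}

For a root system and $\kk=-1$ this number is denoted by $Q_R$.

The \emph{radical} $\Rad\spr=\{a:\spr(aH)=0\}$ is the largest ideal on which
$\spr$ vanishes, and $\spr$ is called \emph{degenerate} if $\Rad\spr\ne0$. The
$\kk$-traces on $H/I$ are the $\kk$-traces on $H$ whose radical contains $I$.
Theorem \ref{known} does not say how many these are when $I\neq0$, and the
answer does depend on $\nu$. Degenerate supertraces were determined for $A_1$ in
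\cite{V}, for $A_2$ in \cite{K2}, and for the dihedral groups in
\cite{KT3,KT4,BKT}. The question of which ideals are radicals was raised for
type $A$ in \cite{KT2}. We prove the following.

\begin{theorem}\label{main}
Let $W$, $\nu$ and $\kk$ be arbitrary.
\begin{enumerate}
\item[\rm(i)] For each simple module $L$ there is a unique $\kk$-trace $\spr_L$
on $H$ such that $\spr_L(g)=f_L(g)|_{t=\kk}$ whenever $E(g)=0$. For every ideal
$I$, the $\kk$-traces on $H/I$ are exactly the linear combinations of the
$\spr_L$ with $IL=0$.
\item[\rm(ii)] There are integers $Q(J)\ge0$, indexed by the primitive ideals,
such that for every ideal $I$ the number of $\kk$-traces on $H/I$ is
\[
\sum_{J\supseteq I}Q(J).
\]
\item[\rm(iii)] An ideal is the radical of a $\kk$-trace if and only if it is
an intersection of primitive ideals $J$ with $Q(J)>0$.
\item[\rm(iv)] The degenerate $\kk$-traces form a subspace of codimension
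$Q(0)$.
\end{enumerate}
\end{theorem}

Thus $Q_R=\sum_JQ(J)$. In Section \ref{s5} the numbers $Q(J)$ are expressed,
for every root system, through numbers of simple modules (Theorem \ref{rec}).
In Section \ref{s6} they are computed for every primitive ideal in types $A$,
$B$, $D$ and for all coupling constants (Theorem \ref{classical}). For example,
take $B_n$ with coupling $1/3$ on the long roots and $1/6$ on the short roots.
There are as many supertraces as partitions of $n$. Modulo the degenerate ones,
there are as many as partitions of $n$ into parts congruent to $\pm1$ modulo
$5$.

Two limitations should be stated. The proofs use the category $\OO$, so unlike
Theorem \ref{known} they do not cover symplectic reflection groups without an
invariant Lagrangian subspace. For the exceptional root systems we give the
recursion and one worked example, but no tables.

Several ideas come from earlier work. That supertraces might be regularized
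supertraces of representations was suggested in \cite{KV}. Twisted traces are
related to the characters of standard modules in \cite{ES,KMP}, and the trace
in type $A$ is evaluated through finite-dimensional modules in \cite{BEG}.
Isolating the elliptic part of a character by induction and restriction goes
back to \cite{BDK}.

\section{Supertraces as limits of graded traces.}\label{s3}

Let $t$ be a nonzero element of a field containing $\C$. Call a $\C$-linear map
$f$ from $H$ to this field a \emph{$t$-twisted trace} if $f(H_j)=0$ for $j\ne0$
and $f(ab)=t^jf(ba)$ for $a\in H_j$, $b\in H$. The graded traces $f_M$ are
examples. A $\kk$-trace vanishes on $[\eu,H]$, so the $\kk$-traces are the
complex-valued $\kk$-twisted traces.

\begin{lemma}\label{reduce}
Let $t$ be transcendental over $\C$. Every value of a $t$-twisted trace $f$ is
a $\C(t)$-linear combination of the values $f(g)$, $g\in W$.
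\end{lemma}

\begin{proof}
The algebra is spanned by monomials $v_1\cdots v_lg$ in which each $v_i$ is an
eigenvector of $g$ lying in $\h$ or in $\h^*$. If $l\ge1$ and
$g(v_1)=\lambda v_1$, then
\[
f(v_1\cdots v_lg)=t^{\pm1}f(v_2\cdots v_lgv_1)
=\lambda t^{\pm1}f(v_2\cdots v_lv_1g).
\]
The last monomial differs from the first by shorter ones. Since
$\lambda t^{\pm1}\ne1$, induction on $l$ applies.
\end{proof}

In particular all $f_M(a)$ are rational functions of $t$. For $M=\Delta(\tau)$
or $L(\tau)$ put
\[
F_M(a)=\exp(-uz_\tau)\,f_M(a)\big|_{t=\kk\exp(-u)} .
\]
This is a meromorphic function of $u\in\C$, which we identify with its Laurent
series at $u=0$. The map $F_M$ is a $\kk\exp(-u)$-twisted trace with values in
$\C((u))$, and
\begin{equation}\label{der}
F_M(a\cdot\eu)=-\frac{d}{du}F_M(a).
\end{equation}
For a class function $\varphi=\sum_\tau m_\tau\chi_\tau$, extended linearly to
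$\C W$, put $F_\varphi=\sum_\tau m_\tau F_{\Delta(\tau)}$. By (\ref{fL}),
\begin{equation}\label{Fg}
F_\varphi(g)=\frac{\varphi(\exp(-uz)g)}{\det(1-\kk\exp(-u)g)} .
\end{equation}
For $L=L(\tau)$ we have $F_L=F_{\varphi_L}$, where
\begin{equation}\label{phiL}
\varphi_L(g)=\sum_\sigma n_\sigma\kk^{z_\sigma-z_\tau}\chi_\sigma(g)
=\bigl(\det(1-tg)f_L(g)\bigr)\big|_{t=\kk}.
\end{equation}
By triangularity, the $\varphi_L$ form a basis of the class functions. Let
$\Pi$ be the operator of multiplication by the characteristic function of the
set $\{g:E(g)=0\}$.

\begin{lemma}\label{bij}
For a $\kk$-trace $\spr$ on $H$ put $\varphi(g)=\det(1-\kk g)\spr(g)$. Then
\begin{equation}\label{gen}
\sum_{j\ge0}\frac{(-u)^j}{j!}\spr(a\cdot\eu^j)=F_\varphi(a)\qquad(a\in H).
\end{equation}
The map $\spr\mapsto\varphi$ is a linear bijection onto the image of $\Pi$.
\end{lemma}

\begin{proof}
Denote the left-hand side of (\ref{gen}) by $F(a)$. Since
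$\eu\cdot a=a(\eu+j)$ for $a\in H_j$, the map $F$ is a $\kk\exp(-u)$-twisted
trace. It clearly satisfies (\ref{der}).

By (\ref{Fg}), the restrictions of the $F_{\Delta(\tau)}$ to $W$ form a basis
of the $\C((u))$-valued class functions. Lemma \ref{reduce} therefore gives
$F=\sum_\tau m_\tau(u)F_{\Delta(\tau)}$ with $m_\tau(u)\in\C((u))$. Applying
(\ref{der}) to both sides, we get $\sum_\tau m_\tau'(u)F_{\Delta(\tau)}=0$. So
the $m_\tau$ are constants, and $F=F_\varphi$ for some class function
$\varphi$. Clearing the denominator in (\ref{Fg}) and setting $u=0$ shows that
$\varphi(g)=\det(1-\kk g)\spr(g)$.

This proves (\ref{gen}) and shows that $\Pi\varphi=\varphi$. By (\ref{gen}),
$\spr$ is determined by $\varphi$. Surjectivity follows from Theorem
\ref{known} by comparing dimensions.
\end{proof}

Letting $u\to0$ in (\ref{Fg}) gives, incidentally, a closed solution of the
Ground Level Conditions of \cite{KV,K}:
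\[
\spr(g)=\frac{(-1)^{E(g)}\,\varphi(z^{E(g)}g)}{E(g)!\,\det{}'(1-\kk g)},
\]
where $\det'$ is the product of the nonzero eigenvalues.

\begin{lemma}\label{rad}
If $\spr$ corresponds to $\varphi=\sum_Lm_L\varphi_L$, then
$\Rad\spr=\bigcap_{m_L\ne0}\Ann L$.
\end{lemma}

\begin{proof}
By (\ref{gen}), $a\in\Rad\spr$ if and only if $\sum_Lm_LF_L(ab)=0$ for all
$b\in H$. Hence the radical contains the intersection.

Conversely, let $a\in\Rad\spr$ be homogeneous of degree $j$. Write $L^\lambda$
for the $\lambda$-eigenspace of $\eu$ in $L$. Functions $\exp(-u\lambda)$ whose
exponents are distinct modulo $\Z$ are linearly independent over
$\C(\exp(-u))$, as one sees by shifting $u$ by $2\pi i$. So we may expand in
powers of $\exp(-u)$ and equate coefficients:
\begin{equation}\label{coef}
\sum_L\pm m_L\Tr_{L^\lambda}(ab)=0\qquad(\lambda\in\C,\ b\in H_{-j}),
\end{equation}
where the signs are powers of $\kk$.

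Suppose that $m_L\ne0$ and $av\ne0$ for some $v\in L^{\lambda-j}$. The simple
modules are pairwise non-isomorphic and have only scalar endomorphisms. By the
Jacobson density theorem there is $b\in H$ which kills the
$\lambda$-eigenspaces of all the other simple modules, maps $L^\lambda$ to
$\C v$, and sends $av$ to $v$. Its component of degree $-j$ has the same
properties. For this component the sum in (\ref{coef}) equals $\pm m_L$, a
contradiction.
\end{proof}

\section{The number of supertraces on $H/I$.}\label{s4}

We use the functors of Bezrukavnikov and Etingof \cite[Sections 3.4--3.6]{BE}.
Let $G\subset GL(\h)$ be any finite group, equipped with an invariant function
on its reflections, and let $G_b$ be the stabilizer of $b\in\h$. There are
functors $\Res_b:\OO(G)\to\OO(G_b)$ and $\Ind_b:\OO(G_b)\to\OO(G)$ with the
following properties.
\begin{enumerate}
\item[(R1)] Both are exact, and $\Ind_b$ is right adjoint to $\Res_b$.
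\item[(R2)] On classes of modules they act as the restriction and the induction
of class functions.
\item[(R3)] There is an exact functor $X_b$ from $\OO(G_b)$ to $H_G$-modules
such that $\Ind_bN$ is a submodule of $X_b(N)$, and $X_b(\Res_bM)$ is the
completion of $M$ along the orbit $Gb$.
\end{enumerate}
The annihilator of $M$ kills its completion. So (R3) gives
\begin{equation}\label{ann}
\Ann M\subset\Ann X_b(N)\subset\Ann\Ind_bN
\quad\text{for every subquotient $N$ of $\Res_bM$}.
\end{equation}

For an ideal $I\subset H$, let $\K(I)$ be the span of the $\varphi_L$ with
$IL=0$.

\begin{lemma}\label{proj}
$\Pi\K(I)\subset\K(I)$.
\end{lemma}

\begin{proof}
Let $G$ be generated by $W$ and the scalar operator $\kk$, and extend $\nu$ by
zero to the reflections outside $W$. Then $H\subset H_G$. The central element
$\kk\in G$ acts on a simple module $\widehat L\in\OO(G)$ by $\pm\kk^n$ in
degree $n$. Hence $\widehat L$ restricts to a simple $H$-module $L$, and every
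$L$ arises in this way. Formula (\ref{phiL}) gives
\begin{equation}\label{hat}
[\widehat L](\kk g)=\pm\varphi_L(g)\qquad(g\in W).
\end{equation}
Thus $\K(I)$ is spanned by the functions $g\mapsto[M](\kk g)$, where
$M\in\OO(G)$ and $IM=0$.

For such $M$, the module $\Ind_b\Res_bM$ is also killed by $I$, by (\ref{ann}).
By (R2) its class is $p_b\cdot[M]$, where $p_b(\gamma)$ is the number of fixed
points of $\gamma$ in $Gb$. So $\K(I)$ is stable under multiplication by each
function $g\mapsto p_b(\kk g)$.

For every $g$ with $E(g)>0$ choose a nonzero vector $b$ fixed by $\kk g$, and
let $p$ be the sum of the corresponding functions. Then $p(g)=0$ exactly when
$E(g)=0$. Hence $\Pi$ is multiplication by a polynomial in $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Lemma \ref{bij} and (\ref{phiL}), $\spr_L$ is the $\kk$-trace
corresponding to $\Pi\varphi_L$. By Lemma \ref{rad}, the $\kk$-traces on $H/I$
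correspond to $\K(I)\cap\operatorname{im}\Pi$. By Lemma \ref{proj} this space
is $\Pi\K(I)$, which is spanned by the $\Pi\varphi_L$ with $IL=0$.

(ii) Group the basis $\{\varphi_L\}$ into blocks according to the ideal
$J=\Ann L$. By Lemma \ref{proj}, $\Pi\varphi_L$ involves only those
$\varphi_{L'}$ with $\Ann L'\supseteq\Ann L$. So the matrix of $\Pi$ is block
triangular, and its diagonal blocks $\Pi_J$ are idempotent. Put
\begin{equation}\label{Q}
Q(J)=\operatorname{rank}\Pi_J=\Tr\Pi_J .
\end{equation}
The dimension of $\Pi\K(I)$ is the trace of $\Pi$ on $\K(I)$, which is
$\sum_{J\supseteq I}Q(J)$.

(iii) If $Q(J)>0$, there is $L$ with $\Ann L=J$ such that $\Pi\varphi_L$ has a
nonzero component in the block $J$. Lemma \ref{rad} then gives
$\Rad\spr_L=J$. By the same lemma, the radical of a generic linear combination
of $\kk$-traces is the intersection of their radicals.

Conversely, let $\spr$ correspond to $\varphi=\sum m_L\varphi_L$. Its radical
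is the intersection of the minimal members $J$ of $\{\Ann L:m_L\ne0\}$. For
such $J$, the equality $\Pi\varphi=\varphi$ and triangularity show that $\Pi_J$
fixes the nonzero $J$-component of $\varphi$. So $Q(J)>0$.

(iv) Since $H$ is prime, the intersection $I_0$ of the finitely many nonzero
primitive ideals is nonzero. By Lemma \ref{rad}, a $\kk$-trace is degenerate if
and only if it vanishes on $I_0$. Now apply (ii).
\end{proof}

\section{A recursion for the numbers $Q(J)$.}\label{s5}

From now on $W$ is a Coxeter group with the set $S$ of simple reflections, and
the roots span $\h$. The last assumption is harmless: for $\kk=-1$, adding a
trivial summand to $\h$ changes neither $\varphi_L$ nor $E$.

For a parabolic subgroup $P=W_b$ we write $\Res_P$ and $\Ind_P$ for $\Res_b$
and $\Ind_b$. A simple module of $\OO(P)$ is \emph{cuspidal} if its
restrictions to all proper parabolic subgroups vanish. These are the
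finite-dimensional simple modules of the algebra built on $\h/\h^P$ \cite{BE}.

A \emph{cuspidal pair} of a simple module $L$ is a pair $(P,N)$, where $P$ is
minimal among the parabolic subgroups with $\Res_PL\ne0$, and $N$ is a
composition factor of $\Res_PL$. By (R2), $N$ is cuspidal. The next lemma
collects the Harish-Chandra theory of \cite{BE,L1,LSA} in the form we need.

\begin{lemma}\label{series}
\begin{enumerate}
\item[\rm(i)] The cuspidal pairs $(P,N)$ of $L$ form one $W$-conjugacy class.
We write $\rk L$ for the rank of $P$.
\item[\rm(ii)] Let $N'\in\OO(P')$ be simple. If $N'$ occurs in $\Res_{P'}L$,
then $\rk N'\ge\rk L$. If $L$ occurs in $\Ind_{P'}N'$, then $\rk L\ge\rk N'$.
In both cases, equality implies that the cuspidal pairs of $L$ and $N'$ are
conjugate in $W$.
\item[\rm(iii)] Two simple modules have the same annihilator if and only if
their cuspidal pairs are conjugate.
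\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a cuspidal pair in which $N$ is a quotient of $\Res_PL$. By (R1),
$L\subset\Ind_PN$. By (R2) and Mackey's formula, the class of
$\Res_{P'}\Ind_PN$ is a sum of classes of modules
$\Ind^{P'}_{P'\cap P^w}\Res^{P^w}_{P'\cap P^w}N^w$, where the superscript $w$
denotes conjugation. Such a term vanishes unless $P^w\subset P'$. So
$\Res_{P'}L\ne0$ implies that $P'$ contains a conjugate of $P$. For $P'=P$ we
see that only conjugates of $N$ under the normalizer of $P$ occur in $\Res_PL$.
They all occur, because $[L]$ is a class function.

(ii) Let $(P_1,N_1)$ be a cuspidal pair of $N'$. In the first case $N_1$ occurs
in $\Res_{P_1}L$, so $P_1$ contains a conjugate of $P$. If the ranks agree,
$(P_1,N_1)$ is a cuspidal pair of $L$. In the second case $N$ occurs in some
Mackey term $\Ind^P_{P\cap P'^w}\Res N'^w$. Hence $P\cap P'^w$ contains a
conjugate of $P_1$. If the ranks agree, then $P\subset P'^w$ and $(P,N)$ is a
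cuspidal pair of $N'^w$.

(iii) Take $(P,N)$ as in (i), so that $L\subset\Ind_PN$. If $(P,N)$ is also a
cuspidal pair of $L'$, then (\ref{ann}) gives $\Ann L'\subset\Ann L$. By
symmetry the annihilators are equal. We thus get a surjection from the classes
of cuspidal pairs of simple modules onto the primitive ideals. By
\cite[Theorem 1.3.1]{L1}, the primitive ideals are in bijection with the
conjugacy classes of all pairs consisting of a parabolic subgroup and a
cuspidal module for it. So the surjection is a bijection.
\end{proof}

The set $\Sigma$ of simple modules with a given annihilator $J$ is called a
\emph{series}. The series of the zero ideal has $P=1$.

To treat traces and supertraces together, let $\delta$ be a linear automorphism
of $\h$ which permutes the simple roots and preserves $\nu$. Put
$G=W\rtimes\langle\delta\rangle$, and extend $\nu$ by zero. Let $C(W\delta)$ be
the space of $W$-invariant functions on the coset $W\delta$.

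Each $\delta$-stable simple module $L$ extends to some $\widehat L\in\OO(G)$.
The restriction $\psi_L$ of $[\widehat L]$ to $W\delta$ is unique up to a
scalar. Every other simple object of $\OO(G)$ is invariant under twisting by a
nontrivial character of $G/W$, so its class vanishes on $W\delta$. Hence the
$\psi_L$ span $C(W\delta)$. They form a basis, since their number is the number
of $\delta$-stable irreducible characters of $W$.

Call $\gamma\in W\delta$ \emph{elliptic} if it fixes no nonzero vector, and let
$\Pi$ now be multiplication by the characteristic function of the elliptic
elements. For a series $\Sigma$ put
\begin{align*}
n^\delta(\Sigma)&=\text{the number of $\delta$-stable modules in $\Sigma$},\\
Q^\delta(\Sigma)&=\sum_{L\in\Sigma,\ \delta\text{-stable}}
(\text{coefficient of $\psi_L$ in $\Pi\psi_L$}).
\end{align*}
Take $\delta=1$ if $\kk=1$, and $\delta=-w_0$ if $\kk=-1$, where $w_0$ is the
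longest element. Then $W\delta=\kk W$, all simple modules are $\delta$-stable,
and (\ref{hat}) and (\ref{Q}) give $Q(J)=Q^\delta(\Sigma)$.

The same definitions apply to $(W_T,\delta)$ for any $\delta$-stable subset
$T\subset S$, with $\h$ replaced by the span of the roots of $W_T$. Let
$Q^\delta_T(\Sigma)$ be the sum of $Q^\delta(\Sigma')$ over the series
$\Sigma'$ of $W_T$ whose cuspidal pairs are $W$-conjugate to those of $\Sigma$.

\begin{theorem}\label{rec}
For every series $\Sigma$,
\begin{equation}\label{eqrec}
n^\delta(\Sigma)=\sum_TQ_T^\delta(\Sigma),
\end{equation}
where $T$ runs over the $\delta$-stable subsets of $S$, one for each
$W$-conjugacy class of cosets $W_T\delta$.
\end{theorem}

The term $T=S$ is $Q^\delta(\Sigma)$. So (\ref{eqrec}) determines all these
numbers, by induction on the rank, from the numbers of simple modules.

\begin{proof}
For $\delta$-stable $T$, choose a $\delta$-fixed point $b_T$ of the closed
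fundamental chamber whose stabilizer in $W$ is $W_T$. Its stabilizer in $G$ is
$G_T=W_T\rtimes\langle\delta\rangle$. Let $Y_T$ be the fixed space of $G_T$.
The coset $W_T\delta$ consists of the elements of $W\delta$ that fix $Y_T$
pointwise. Its elliptic elements are those whose fixed space equals $Y_T$.

Every $\gamma\in W\delta$ is conjugate to an elliptic element of some
$W_T\delta$. Indeed, after conjugation a generic real fixed vector $b$ of
$\gamma$ lies in the closed chamber. Then $\delta b$ lies both in this chamber
and in $Wb$, so $\delta b=b$, and we take $T=\{s\in S:sb=b\}$. The conjugacy
class of the coset is determined by $\gamma$, through its fixed space. Moreover,
elliptic elements of $W_T\delta$ which are conjugate under $W$ are conjugate
under $W_T$; see \cite[Theorem 3.2.11]{GP} for $\delta=1$ and \cite{CH} in
general.

Let $\Pi_T$ be the projector $\Pi$ of $(W_T,\delta)$. By the preceding
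paragraph, the two maps
\begin{align*}
\rho&:C(W\delta)\to\bigoplus_T\Pi_TC(W_T\delta),&
\theta&\mapsto(\Pi_T\Res_T\theta)_T,\\
\iota&:\bigoplus_T\Pi_TC(W_T\delta)\to C(W\delta),&
(\theta_T)_T&\mapsto\sum_T\Ind_T\theta_T
\end{align*}
are injective. Here $\Res_T$ and $\Ind_T$ are the restriction and the induction
of functions.

Let $r$ be the rank of the modules in $\Sigma$. Let $U_T'\subset C(W_T\delta)$
be spanned by the $\psi_N$ with $\rk N>r$. Let $U_T$ be spanned by $U_T'$ and
the $\psi_N$ whose cuspidal pairs are conjugate to those of $\Sigma$.

Apply (R2) to $G$ and $b_T$. The group $W_T$ acts trivially on the orthogonal
complement of its roots. Tensoring with the polynomials on that complement
identifies the categories $\OO$, and the functions $\psi_N$, computed with and
without it. Since $G=WG_T$, restriction and induction of classes commute with
passing from $G$, $G_T$ to $W$, $W_T$. Consequently $\Res_T\psi_L$ is a
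combination of the $\psi_N$ with $N$ occurring in $\Res_{W_T}L$, and
$\Ind_T\psi_N$ is a combination of the $\psi_L$ with $L$ occurring in
$\Ind_{W_T}N$. Lemma \ref{series}(ii) now gives
\[
\Res_TU_S\subset U_T,\qquad\Ind_TU_T\subset U_S,
\]
and the same inclusions for $U'$.

As in Lemma \ref{proj}, $\Pi_T$ is a polynomial in the sum of the operators
$\Ind\circ\Res$ attached to the proper $\delta$-stable subsets of $T$. The
argument just given, applied to $W_T$, shows that $\Pi_T$ preserves $U_T$ and
$U'_T$. Its trace on $U_T/U'_T$ is therefore
\[
Q^\delta_T(\Sigma)=\dim\Pi_TU_T-\dim\Pi_TU_T'.
\]
The injections $\rho$ and $\iota$ map $U_S$ and $\bigoplus_T\Pi_TU_T$ into each
other, so $\dim U_S=\sum_T\dim\Pi_TU_T$. The same holds for $U'$. Subtracting
gives (\ref{eqrec}).
\end{proof}

Reducible parabolic subgroups are handled by the following lemma.

\begin{lemma}\label{prod}
If $\delta$ preserves the factors of $W=W_1\times W_2$, then
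$Q^\delta(\Sigma_1\boxtimes\Sigma_2)=Q^\delta(\Sigma_1)Q^\delta(\Sigma_2)$. If
$W=W_1\times W_1$ and $\delta$ is the transposition of the factors, then
$Q^\delta(\Sigma_1\boxtimes\Sigma_2)$ equals $Q^1(\Sigma_1)$ for
$\Sigma_1=\Sigma_2$ and vanishes otherwise.
\end{lemma}

\begin{proof}
In the first case both the basis and the projector are tensor products. In the
second case the $\delta$-stable simple modules are the $N\boxtimes N$. For
$\gamma=(w,w')\delta$, the graded trace of $\gamma$ on $N\boxtimes N$ is
$f_N(ww')$ with $t$ replaced by $t^2$, and $\det(1-t\gamma)=\det(1-t^2ww')$.
Multiplying and setting $t=1$, we get $\psi_{N\boxtimes N}(\gamma)=[N](ww')$.
Also, $\gamma$ is elliptic exactly when $ww'$ is.
\end{proof}

\section{The numbers $Q(J)$ for the classical root systems.}\label{s6}

Write $\nu$ for the coupling constant of the transpositions, and $\nu'$ for
that of the sign changes in $B_n$. The system $C_n$ gives the same algebras as
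$B_n$. Put
\[
\zeta=\exp(2\pi i\nu),\qquad\zeta'=-\exp(2\pi i\nu'),
\]
and let $e\le\infty$ be the order of $\zeta$. Call the parameters of $B_n$
\emph{linked} if $\zeta'$ is a power of $\zeta$.

Let $p(n)$ be the number of partitions of $n$, and let
$(a;q)=\prod_{j\ge0}(1-aq^j)$. For a partition $\mu$, let $k(\mu)$ be the sum
of its parts divisible by $e$, divided by $e$. If $e=1$ or $e=\infty$, put
$k(\mu)=0$ instead. With formal variables $X,Y$ put
\[
Z_r=X^rY^{k((r))},\qquad
A(X,Y)=\prod_{r\ge1}\frac1{1-Z_r}=\sum_\mu X^{|\mu|}Y^{k(\mu)} .
\]

We need the following known description of the series. In it, $k=0$ whenever
$e=1$ or $e=\infty$.

\begin{enumerate}
\item[(A)] For $S_n$ the cuspidal subgroups are the $S_e^k$. For $1<e<\infty$,
the group $S_e$ has exactly one cuspidal module \cite{BEG}. So there is one
primitive ideal $J_k$ for each possible $k$. The size of its series is the
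coefficient of $X^nY^k$ in $A$ \cite{Wi}.

\item[(B1)] For $B_n$ with unlinked parameters, the simple module labelled by
the bipartition $(\lambda,\mu)$ has cuspidal subgroup $S_e^{k_1+k_2}$, where
$k_1$ and $k_2$ are the indices of the series of $L(\lambda)$ and $L(\mu)$ in
(A) \cite[Section 4]{L2}. The primitive ideals are again denoted by $J_k$.

\item[(B2)] Let the parameters be linked and $e>1$. The following is proved in
\cite{Sh,SV} and, for all such parameters, in \cite[Sections 1, 4, 5.1]{L2}.
The simple modules of all the $B_n$ form a disjoint union of crystals of
integrable highest weight modules of level two for $\widehat{\mathfrak{sl}}_e$
(for $\mathfrak{sl}_\infty$ if $e=\infty$). A crystal operator $\tilde f_i$
sends $L\in\OO(B_n)$ to a composition factor of the induced module of
$B_{n+1}$, or to zero.

The highest weight elements are indexed by the pairs $(L_0,\mu)$, where $L_0$
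is a cuspidal module of some $B_m$, $m\ge0$, and $\mu$ is a partition, empty if
$e=\infty$. This element occurs in a module induced from $L_0\boxtimes N$,
where $N\in\OO(S_{e|\mu|})$ is simple with cuspidal subgroup $S_e^{|\mu|}$. It
has the same weight as $L_0$, modulo the imaginary root. All modules in its
component have cuspidal subgroup $B_m\times S_e^{|\mu|}$.
\end{enumerate}

By Lemma \ref{series}(ii), in case (B2) the component of $(L_0,\mu)$ lies in
the series determined by $L_0$ and $k=|\mu|$. Denote its annihilator by
$J_{L_0,k}$. Write the weight of $L_0$ as a sum $\Lambda_i+\Lambda_j$ of
fundamental weights, and let $d$ be the distance between $i$ and $j$ in
$\Z/e\Z$ (in $\Z$ if $e=\infty$). For the zero ideal, $m=0$ and
$\zeta'=\zeta^{\pm d}$. Put
\[
\theta_d(X)=(X^{d+1};X^{e+2})\,(X^{e+1-d};X^{e+2})\,(X^{e+2};X^{e+2}),
\]
which is to be read as $1-X^{d+1}$ if $e=\infty$.

\begin{theorem}\label{classical}
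For supertraces, the numbers $Q(J)$ are as follows.
\begin{enumerate}
\item[\rm(a)] Type $A_{n-1}$: $Q(J_k)$ is the number of partitions $\mu$ of $n$
into distinct parts with $k(\mu)=k$.
\item[\rm(b)] Type $B_n$, unlinked parameters: $Q(J_k)$ is the number of
partitions $\mu$ of $n$ with $k(\mu)=k$.
\item[\rm(c)] Type $B_n$, linked parameters. If $e>1$, then $Q(J_{L_0,k})=0$
for $k>0$, and
\[
Q(J_{L_0,0})=\text{the coefficient of $X^{n-m}$ in }\frac{\theta_d(X)}{(X;X)} .
\]
If $e=1$, then $Q(J)=1$ when $J$ has finite codimension, and $Q(J)=0$
otherwise.
\item[\rm(d)] Type $D_n$, $e$ odd or infinite. There is one primitive ideal
$J_k$ for each cuspidal subgroup $S_e^k$, and $Q(J_k)$ is the number of
partitions $\mu$ of $n$ with $k(\mu)=k$ whose number of parts is congruent to
$n$ modulo $2$.
\item[\rm(e)] Type $D_n$, $e$ even. Let $J=\Ann L\ne0$. Then $Q(J)$ is the
number given by {\rm(c)}, with $\nu'=0$, for the annihilator of any simple
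module of $B_n$ whose restriction contains $L$. Moreover, with $a=e/2+1$,
\[
Q(0)=Q_R-p(n-a)+p(n-4a)-p(n-9a)+\cdots .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use Theorem \ref{rec} and Lemma \ref{prod} throughout. In the generating
functions, $X$ counts $n$ and $Y$ counts $k$.

(a) First take $\delta=1$. The group $S_r$ has one elliptic class. So $Q^1=1$
on exactly one of its series, say of index $k_r$, and $Q^1=0$ on the others.
The classes of parabolic subgroups of $S_n$ correspond to the partitions of
$n$. Hence (\ref{eqrec}) reads $A=\prod_r(1-X^rY^{k_r})^{-1}$, and induction on
$r$ gives
\begin{equation}\label{kr}
X^rY^{k_r}=Z_r .
\end{equation}

Now take $\delta=-w_0$. The classes of cosets correspond to the groups
$S_l\times\prod_i(S_{\lambda_i}\times S_{\lambda_i})$ with $n=l+2|\lambda|$ and
$l\geq0$. Here $\delta$ acts on $S_l$ as $-w_0$ and interchanges the paired
factors. If $\mathcal Q$ is the generating function of the numbers $Q(J_k)$,
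then $A=\mathcal Q\prod_r(1-Z_r^2)^{-1}$. So $\mathcal Q=\prod_r(1+Z_r)$.

(b) In type $B$ we have $\delta=1$, and the classes of parabolic subgroups are
the $B_l\times\prod_iS_{\lambda_i}$ with $n=l+|\lambda|$. Fix $L_0$, which is
the trivial module of $B_0$ in the unlinked case. Let $\mathcal N$ and
$\mathcal Q$ be the generating functions of the sizes and of the numbers $Q$ of
the series attached to $L_0$. By (\ref{eqrec}) and (\ref{kr}),
\begin{equation}\label{NQ}
\mathcal N=\mathcal Q\,A .
\end{equation}
In the unlinked case $\mathcal N=A^2$ by (B1), so $\mathcal Q=A$.

(c) Let $1<e<\infty$ and $\Lambda=\Lambda_i+\Lambda_j$. By (B2),
\[
\mathcal N=X^m\,\mathrm{ch}(X)\prod_{r\ge1}(1-X^{er}Y^r)^{-1},
\]
where $\mathrm{ch}$ is the principally specialized character of the module with
highest weight $\Lambda$. By \cite[Proposition 10.10]{Kac},
\[
\mathrm{ch}(X)=\prod_{\alpha>0}
\left(\frac{1-X^{(\Lambda+\rho,\alpha)}}{1-X^{(\rho,\alpha)}}\right)^{\operatorname{mult}\alpha}.
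\]
In the denominator, the factor $1-X^r$ occurs $e$ times if $e\nmid r$, and
$e-1$ times if $e\mid r$. In the numerator it occurs $e-2$ times, and once more
for each of the congruences $r\equiv0$, $r\equiv d+1$, $r\equiv-d-1$ modulo
$e+2$ that holds. Thus
\[
\mathrm{ch}(X)=\frac{\theta_d(X)\,(X^e;X^e)}{(X;X)^2},\qquad
A=\frac{(X^e;X^e)}{(X;X)}\prod_{r\ge1}(1-X^{er}Y^r)^{-1}.
\]
Now (\ref{NQ}) gives $\mathcal Q=X^m\theta_d(X)/(X;X)$, which does not involve
$Y$. The case $e=\infty$ follows in the limit, since each coefficient of
$\mathrm{ch}$ stabilizes as $e$ grows.

Let $e=1$, so that $\nu\in\Z$ and $\nu'\in\frac12+\Z$. For $\nu=0$ we have
$H=H_1^{\otimes n}\rtimes S_n$, where the rank one algebra $H_1$ has a
finite-dimensional simple module $L_1$. The products of $L_1^{\otimes n}$ with
the irreducible representations of $S_n$ give $p(n)$ finite-dimensional simple
modules. Integer shifts of the parameters do not change the number of such
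modules, because the derived equivalences of \cite{L3} preserve supports. For a
finite-dimensional $L$, formula (\ref{phiL}) gives $\Pi\varphi_L=\varphi_L$, so
$Q(\Ann L)=1$. These ideals exhaust the sum $\sum_JQ(J)=p(n)$.

(d), (e) Let $W=D_n$, and let $\delta$ be the sign change of the last
coordinate. Then $G=B_n$ with $\nu'=0$, and the parameters of $G$ are linked
exactly when $e$ is even. Since $-W=W\delta^n$, we need $Q^1$ for even $n$ and
$Q^\delta$ for odd $n$. We compute both.

Let $\varepsilon$ be the nontrivial character of $G/W$. Twisting by
$\varepsilon$ interchanges the modules labelled by $(\lambda,\mu)$ and
$(\mu,\lambda)$. An elliptic element of $D_n$ has only negative cycles, and it
commutes with each of them. So its conjugacy class is $\delta$-stable.

The class of a finite-dimensional module is supported on the elliptic elements.
Hence every cuspidal module of $D_m$, $m\ge2$, is $\delta$-stable. Therefore a
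cuspidal module $L_0$ of $B_m$, $m\geq2$, stays simple over $D_m$, and
$L_0\not\cong L_0\otimes\varepsilon$. The group $B_1$ has no cuspidal module
for $\nu'=0$.

By (R2), the cuspidal pairs for $W$ are obtained from those for $G$ by
restriction. A $G$-class of restricted pairs splits into two $W$-classes only
if its stabilizer lies in $W$. This happens only if $m=0$, $n=ek$ and $e$ is
even. So every other series $\Sigma$ of $W$ is $\delta$-stable. Over it lie the
two series of $J_{L_0,k}$ and $J_{L_0\otimes\varepsilon,k}$ if $m>0$, and one
series if $m=0$.

Multiplication by $\varepsilon$ on the class functions of $G$ commutes with
$\Pi$. Its $(+1)$-eigenspace is the space of $\delta$-invariant class functions
on $W$, and its $(-1)$-eigenspace is $C(W\delta)$. The $\delta$-anti-invariant
class functions on $W$ are killed by $\Pi$. Let $\widehat\Sigma$ be the set of
simple modules of $G$ lying over $\Sigma$. It follows that
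\begin{equation}\label{pm}
Q^1(\Sigma)+Q^\delta(\Sigma)=\Tr_{\widehat\Sigma}\Pi,\qquad
Q^1(\Sigma)-Q^\delta(\Sigma)=\Tr_{\widehat\Sigma}(\varepsilon\Pi),
\end{equation}
where $\Tr_{\widehat\Sigma}$ is the sum of the diagonal entries indexed by
$\widehat\Sigma$. In the split case, the left-hand sides are to be summed over
the two series.

Let $e$ be odd or infinite. The $\delta$-stable simple modules of $W$ are
labelled by the unordered pairs $\lambda\ne\mu$. By (B1) their generating
function is $\frac12(A^2-A(X^2,Y^2))$. The classes of cosets correspond to the
groups $D_l\times\prod_iS_{\lambda_i}$ with $l\ge1$, where $\delta$ acts
trivially on the symmetric groups. So (\ref{eqrec}) shows that the generating
function of $Q^\delta$ is
\[
\frac{A^2-A(X^2,Y^2)}{2A}
=\frac12\left(\prod_r\frac1{1-Z_r}-\prod_r\frac1{1+Z_r}\right).
\]
This counts the partitions with an odd number of parts. By (\ref{pm}) and (b),
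$Q^1$ counts those with an even number of parts. This proves (d).

Let $e$ be even. If $k>0$, then (c) and (\ref{pm}) give $Q^1=Q^\delta=0$. If
$k=0$ and $m>0$, then $\varepsilon$ interchanges the two series in
$\widehat\Sigma$. These have the same rank, so $\Pi$ has no matrix entries
between them, as shown in the proof of Theorem \ref{rec}. The second trace in
(\ref{pm}) therefore vanishes, and $Q^1(\Sigma)=Q^\delta(\Sigma)=Q(J_{L_0,0})$.

So the nonzero primitive ideals of $D_n$ together contribute half of what the
nonzero primitive ideals of $B_n$ contribute. For the zero ideal of $B_n$ we
have $d=e/2$, and Gauss's identity gives
$\theta_{e/2}=\sum_{j\in\Z}(-1)^jX^{aj^2}$. By (c), the nonzero primitive
ideals of $B_n$ contribute $2\sum_{j\ge1}(-1)^{j-1}p(n-aj^2)$. This proves (e).
\end{proof}

For $2d<e$, the coefficient in (c) is the number of partitions of $n-m$ with no
part congruent to $0$ or $\pm(d+1)$ modulo $e+2$. These are the products of the
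Rogers--Ramanujan--Gordon identities. They arise in the same way as in the work
of Lepowsky and Wilson \cite{LW}, by dividing a specialized character by the
character of a Heisenberg algebra. The example in Section \ref{s2} is the case
$e=3$, $d=1$, $m=0$. For $e=2$ and $d=0$ the product is $\prod_r(1+X^{2r})$.
So if $\nu,\nu'\in\frac12+\Z$ and $n$ is odd, all supertraces in type $B_n$ are
degenerate.

For an exceptional root system, the size of a series is the number of simple
modules of the generalized Hecke algebra attached to it in \cite{LSA}. For the
zero ideal this is the usual Hecke algebra \cite{GGOR}.

As an example, take the zero ideal for $E_6$, $E_7$, $E_8$ with
$\nu\in\frac12+\Z$. The Hecke algebras have $8$, $12$ and $23$ simple modules
\cite{GJ}. By the computations above, $Q^1(0)=1$ for $A_2$, $A_4$, $A_6$,
$D_4$, $D_6$, and $Q^1(0)=0$ for $A_1$, $A_3$, $A_5$, $A_7$, $D_5$, $D_7$. The
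recursion (\ref{eqrec}) runs as follows.
\begin{itemize}
\item In $E_6$ with $\delta=1$, the types $\emptyset$, $A_2$, $2A_2$, $A_4$,
$D_4$ contribute $1$ each. So $Q^1(0)=8-5=3$.
\item In $E_7$, the same five types and $A_4+A_2$, $A_6$, $D_6$ contribute $1$
each, and $E_6$ contributes $3$. So $Q(0)=12-11=1$.
\item In $E_8$, these eight types and $D_4+A_2$ contribute $1$ each, $E_6$
contributes $3$, and $E_7$ contributes $1$. So $Q(0)=23-13=10$.
\item In $E_6$ with $\delta=-w_0$, the $\delta$-stable types $\emptyset$,
$A_2$, $2A_2$, $A_3$, $A_5$ contribute $1$ each. So $Q(0)=8-5=3$.
\end{itemize}
Since $Q_R=9$, $12$, $30$ for $E_6$, $E_7$, $E_8$, the degenerate supertraces
at half-integer coupling form spaces of dimensions $6$, $11$ and $20$.

\begin{thebibliography}{99}
\bibitem{K} S.E.~Konstein, Supertraces on the superalgebra of observables of
rational Calogero model based on the root system, preprint FIAN/TD/98-25
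(1999).
\bibitem{EG} P.~Etingof and V.~Ginzburg, Invent. Math. {\bf 147} (2002) 243.
\bibitem{GGOR} V.~Ginzburg, N.~Guay, E.~Opdam and R.~Rouquier, Invent. Math.
{\bf 154} (2003) 617.
\bibitem{Gi} V.~Ginzburg, Selecta Math. {\bf 9} (2003) 379, math/0202079.
\bibitem{KV} S.E.~Konstein and M.A.~Vasiliev, J. Math. Phys. {\bf 37} (1996)
2872, hep-th/9512038.
\bibitem{KT1} S.E.~Konstein and I.V.~Tyutin, Traces on the algebra of
observables of rational Calogero model based on the root system,
arXiv:1211.6600.
\bibitem{KT2} S.E.~Konstein and I.V.~Tyutin, The number of independent traces
and supertraces on symplectic reflection algebras, arXiv:1308.3190.
\bibitem{V} M.A.~Vasiliev, Int. J. Mod. Phys. {\bf A6} (1991) 1115.
\bibitem{K2} S.E.~Konstein, Teor. Mat. Fiz. {\bf 116} (1998) 122,
hep-th/9803213.
\bibitem{KT3} S.E.~Konstein and I.V.~Tyutin, Teor. Mat. Fiz. {\bf 187} (2016)
297.
\bibitem{KT4} S.E.~Konstein and I.V.~Tyutin, Ideals generated by traces or by
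supertraces in the symplectic reflection algebra $H_{1,\nu}(I_2(2m+1))$,
arXiv:1612.00536.
\bibitem{BKT} I.A.~Batalin, S.E.~Konstein and I.V.~Tyutin, same title, part II,
arXiv:2012.05779.
\bibitem{ES} P.~Etingof and D.~Stryker, SIGMA {\bf 16} (2020) 014.
\bibitem{KMP} J.~Kamnitzer, M.~McBreen and N.~Proudfoot, Adv. Math. {\bf 390}
(2021) 107947.
\bibitem{BEG} Yu.~Berest, P.~Etingof and V.~Ginzburg, Int. Math. Res. Not.
(2003) 1053, math/0208138.
\bibitem{BDK} J.~Bernstein, P.~Deligne and D.~Kazhdan, J. Analyse Math.
{\bf 47} (1986) 180.
\bibitem{BE} R.~Bezrukavnikov and P.~Etingof, Selecta Math. {\bf 14} (2009)
397, arXiv:0803.3639.
\bibitem{L1} I.~Losev, Selecta Math. {\bf 18} (2012) 179, arXiv:1001.0239.
\bibitem{LSA} I.~Losev and S.~Shelley-Abrahamson, On refined filtration by
supports for rational Cherednik categories $\OO$, arXiv:1612.08211.
\bibitem{GP} M.~Geck and G.~Pfeiffer, {\it Characters of Finite Coxeter Groups
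and Iwahori--Hecke Algebras}, Oxford University Press, 2000.
\bibitem{CH} D.~Ciubotaru and X.~He, The cocenter of graded affine Hecke
algebra and the density theorem, arXiv:1208.0914.
\bibitem{Wi} S.~Wilcox, Adv. Math. {\bf 314} (2017) 426.
\bibitem{L2} I.~Losev, Supports of simple modules in cyclotomic Cherednik
categories $\OO$, arXiv:1509.00526.
\bibitem{Sh} P.~Shan, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 44} (2011) 147.
\bibitem{SV} P.~Shan and E.~Vasserot, J. Amer. Math. Soc. {\bf 25} (2012) 959.
\bibitem{Kac} V.G.~Kac, {\it Infinite Dimensional Lie Algebras}, 3rd ed.,
Cambridge University Press, 1990.
\bibitem{L3} I.~Losev, Duke Math. J. {\bf 166} (2017) 27.
\bibitem{LW} J.~Lepowsky and R.L.~Wilson, Invent. Math. {\bf 77} (1984) 199.
\bibitem{GJ} M.~Geck and N.~Jacon, {\it Representations of Hecke Algebras at
Roots of Unity}, Springer, 2011.
\end{thebibliography}
\end{document}
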